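\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{The Floquet rigidity of complex periodic potentials on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We complete the classification of the periods $(q_1,\dots,q_d)$ for which a non-zero complex potential on $\Z^d$ has the Floquet spectrum of the discrete Laplacian: such a potential exists if and only if some $q_j$ is at least $4$. Existence is due to Cobb, Faust and Kretschmer, who also proved rigidity when at most two periods are equal to $3$. We treat all the remaining cases, and obtain more. When no period exceeds $3$, the Floquet spectrum of an arbitrary complex potential determines its Hermitian norm, whether it is real, and whether it is separable. The classification is then extended to all the period lattices, rectangular or not, that contain $q\Z^d$ for some $q\leqslant 5$.
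\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The spectrum of the \emph{discrete Schr\"odinger operator on $\Z$} with a potential $V=(v_1,\dots,v_q)$ of period $q\geqslant 3$ is described by the matrices
\begin{equation}\label{eq:oned}
L_V(z)=\begin{pmatrix}
v_1&z& &z^{-1}\\
z^{-1}&v_2&\ddots& \\
 &\ddots&\ddots&z\\
z& &z^{-1}&v_q
\end{pmatrix},\qquad z\in\C^*.
\end{equation}
In higher dimension, we fix a subgroup $\Gamma$ of finite index in $\Z^d$, called the \emph{period lattice}, and a \emph{potential} is a function $V:\Z^d/\Gamma\to\C$. Let $T_j$ be the shift $(T_ju)(n)=u(n+e_j)$ and let $\Delta=\sum_j(T_j+T_j^{-1})$ be the discrete Laplacian. For $z\in(\C^*)^d$ and for a $\Gamma$-periodic function $u$, we have $(\Delta+V)(z^nu)=z^nL_V(z)u$, where the \emph{Floquet matrix}
\begin{equation}\label{eq:floquet}
L_V(z):=\sum_{j=1}^d\left(z_jT_j+z_j^{-1}T_j^{-1}\right)+V
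\end{equation}
acts on the functions on $\Z^d/\Gamma$. We put $P_V(z,\lambda):=\det(L_V(z)-\lambda)$.

\begin{definition}\label{def:rigid}
Let $\Gamma$ be a period lattice.
\begin{enumerate}
\item[(1)] Two potentials $V$ and $W$ are \emph{Floquet isospectral} if $P_V=P_W$. Equivalently, $L_V(z)$ and $L_W(z)$ have the same eigenvalues, with multiplicities, whenever $|z_1|=\dots=|z_d|=1$.
\item[(2)] The lattice $\Gamma$ is \emph{rigid} if the only complex potential Floquet isospectral to $0$ is $0$.
\end{enumerate}
\end{definition}

A \emph{real} potential with the Floquet spectrum of the Laplacian is zero. This is classical for the discrete operator as well as for the continuous one, where it goes back to Borg \cite{Borg}. For complex potentials the continuous statement fails whatever the periods, by the examples of Gasymov \cite{Gas} and of Guillemin and Uribe \cite{GU}. On $\Z^d$ the answer depends on $\Gamma$, and the problem is to find the rigid lattices.

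Most of the work on this problem concerns the \emph{rectangular} lattices $\Gamma=q_1\Z\oplus\dots\oplus q_d\Z$, whose isospectral potentials were studied by Kappeler \cite{Kap1,Kap3}. Explicit complex potentials isospectral to $0$ were constructed for even periods by Faust et al.\ \cite{FLM}. The strongest result so far is due to Cobb, Faust and Kretschmer \cite{CFK}: a rectangular lattice is not rigid if some $q_j\geqslant4$, and it is rigid if all $q_j\leqslant3$ and \emph{at most two} of the $q_j$ are equal to $3$. This leaves undecided cases in every dimension $d\geqslant3$, the first one being $3\Z^3$. For arbitrary period lattices, the classification is asked for by Faust, Friedman, O'Malley, Ramos and Sharma \cite[Problem~1]{FFORS}. They observe that some skew lattices are rigid because the Floquet matrix becomes diagonal at a special value of $z$.

Our aim is to settle the rectangular case in every dimension: $\Gamma$ is rigid if and only if all $q_j\leqslant 3$. For these periods, we show more generally that the numbers
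\[
|\widehat V(\chi)|^2+|\widehat V(\chi^{-1})|^2,
\]
built from the Fourier coefficients of a complex potential $V$, are determined by $P_V$, although $P_V$ depends holomorphically on $V$. A complex potential which is Floquet isospectral to a real one turns out to be real, and one which is Floquet isospectral to a separable one is separable. For real potentials and arbitrary periods, the preservation of separability is due to Kappeler \cite{Kap3} and Liu \cite{Liu}. We also solve the problem of \cite{FFORS} for all the lattices containing $q\Z^d$ with $q\leqslant 5$. We do not solve it for arbitrary skew lattices.

The method is to let $(z,\lambda)$ go to infinity in a direction along which only a small block of $L_V(z)-\lambda$ stays bounded, and then to evaluate this block at a point where its determinant can be read off. Reading lower dimensional spectral problems at infinity is an established idea, which underlies the directional potentials of Eskin, Ralston and Trubowitz \cite{ERT} and the compactifications studied in \cite{KT,GKT}. The point here is the choice of directions in which several of the $z_j$ cancel each other. Each cancellation leaves a hopping term with a \emph{free} coefficient, and this coefficient can be set equal to zero.

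The plan is the following. Section~\ref{sec:def} introduces the directional potentials that we need. In Section~\ref{sec:inv} we show that $P_V$ determines the characteristic polynomial of a reduced Floquet matrix attached to each of them. The main results, Theorems~\ref{thm:main} and~\ref{thm:skew}, are stated and proved in Section~\ref{sec:main}. Section~\ref{sec:conj} proposes a classification for all period lattices and explains where our argument stops.

\section{Definition of the directional potentials}\label{sec:def}

Throughout this section and the next one, $\Gamma$ is an arbitrary period lattice. The group of characters of $\Z^d/\Gamma$ is
\[
G:=\{\chi\in(\C^*)^d\mid \chi^\gamma=1\text{ for every }\gamma\in\Gamma\},
\]
where $\chi^n=\chi_1^{n_1}\cdots\chi_d^{n_d}$. We write $V(n)=\sum_{\chi\in G}\widehat V(\chi)\chi^n$. In the basis of characters, the entries of the Floquet matrix are
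\begin{equation}\label{eq:fourier}
L_V(z)_{\chi,\eta}=E_\chi(z)\,\delta_{\chi,\eta}+\widehat V(\chi\eta^{-1}),
\qquad E_\chi(z):=\sum_{j=1}^d\left(\chi_jz_j+\chi_j^{-1}z_j^{-1}\right).
\end{equation}

To a subgroup $K$ of $G$ we associate the lattice $\Gamma_K:=\{n\in\Z^d\mid\chi^n=1\text{ for every }\chi\in K\}$, which contains $\Gamma$. The group of characters of $\Z^d/\Gamma_K$ is $K$, and the average of $V$ under $\Gamma_K/\Gamma$ is the function
\[
V_K(n):=\sum_{\chi\in K}\widehat V(\chi)\chi^n
\]
on $\Z^d/\Gamma_K$. We write $V_K\sim W_K$ when these two functions take the same values with the same multiplicities.

Let $g_j$ be the greatest common divisor of the $j$-th coordinates of the elements of $\Gamma$. It is the order of the cyclic group
\[
C_j:=\{\chi\in G\mid\chi_k=1\text{ for every }k\neq j\}.
\]
For a rectangular lattice, $g_j=q_j$.

\begin{lemma}\label{lem:sub}
A lattice which contains a rigid period lattice is rigid.
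\end{lemma}

\begin{proof}
Let $\Gamma$ be rigid. Every lattice containing it is of the form $\Gamma_K$. If $V$ is $\Gamma_K$-periodic, then $\widehat V$ is supported in $K$, so that the matrix \eqref{eq:fourier} is block diagonal with respect to the cosets of $K$. Since $E_{\eta\chi}(z)=E_\chi(\eta z)$, the block of $\eta K$ is the Floquet matrix of $V$ for $\Gamma_K$ at the point $\eta z$. If $V$ is Floquet isospectral to $0$ for $\Gamma_K$, it is therefore so for $\Gamma$, and $V=0$.
\end{proof}

\begin{definition}\label{def:pattern}
A \emph{pattern} $\pi$ consists of disjoint non-empty subsets $B_1,\dots,B_r$ of $\{1,\dots,d\}$, with $r\geqslant0$, called its \emph{blocks}, and of signs $\eps_1,\dots,\eps_d\in\{\pm1\}$. A block is \emph{simple} if it has one element, and \emph{multiple} otherwise. The group $K(\pi)$ consists of the $\eta\in G$ such that
\begin{enumerate}
\item[(1)] $\eta_j=1$ for every $j$ which lies in no block;
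\item[(2)] for every $a$, the number $\eta_j^{\eps_j}$ is the same for all $j\in B_a$.
\end{enumerate}
The common value in (2) is denoted by $\eta_{(a)}$. We call $V_{K(\pi)}$ the \emph{directional potential} of $V$ associated to $\pi$.
\end{definition}

Every $\chi\in G$ lies in such a group. Indeed, distribute the indices $j$ with $\chi_j\neq1$ into blocks, by putting $j$ and $k$ together exactly when $\chi_k=\chi_j^{\pm1}$. Then choose the signs so that $\chi_j^{\eps_j}$ is constant on each block. We call the result a \emph{pattern of $\chi$}. It satisfies $\chi\in K(\pi)$.

\section{Spectral invariants of the directional potentials}\label{sec:inv}

\subsection{The reduced Floquet matrix}

Fix a pattern $\pi$ and put $K=K(\pi)$. On the functions on $\Z^d/\Gamma_K$, the shifts $T_j^{\eps_j}$ with $j\in B_a$ all coincide, since each of them multiplies a character $\eta\in K$ by $\eta_{(a)}$. We denote this operator by $S_a$, and we define the \emph{reduced Floquet matrix}, acting on the same functions, by
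\begin{equation}\label{eq:reduced}
L^\pi_V(x):=\sum_{B_a\text{ simple}}\left(x_aS_a+x_a^{-1}S_a^{-1}\right)+\sum_{B_a\text{ multiple}}x_aS_a+V_K .
\end{equation}
Here $x_a\in\C^*$ for a simple block, while $x_a$ is an arbitrary complex number for a multiple block.

\begin{proposition}\label{prop:reduction}
If two complex potentials $V$ and $W$ are Floquet isospectral, then
\[
\det\left(L_V^\pi(x)-\lambda\right)=\det\left(L_W^\pi(x)-\lambda\right)
\]
for every pattern $\pi$ and all $x$ and $\lambda$.
\end{proposition}

\begin{proof}
Let $J$ be the set of indices which do not form a simple block, and consider the vector space
\[
N:=\Big\{c\in\C^J\;\Big|\;\sum_{j\in B_a}c_j=0\text{ for every multiple block }B_a\Big\}.
\]
For $\chi\in G$, define a linear form by $\ell_\chi(c):=\sum_{j\in J}(\chi_j^{\eps_j}-1)c_j$. It vanishes on $N$ if and only if its coefficients are constant on every multiple block and zero outside the blocks, that is, if and only if $\chi\in K$. Moreover no coordinate $c_j$ vanishes identically on $N$, because a multiple block has at least two elements. We can therefore fix $c\in N$ such that
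\[
c_j\neq0\quad\text{for all }j\in J,\qquad\quad \ell_\chi(c)\neq0\quad\text{for all }\chi\notin K .
\]
Given $x$ and $\lambda$, define for large $t$ a point $z(t)\in(\C^*)^d$ and a number $\lambda(t)$ by
\[
z_j(t)^{\eps_j}=\begin{cases}
x_a&\text{if }B_a=\{j\},\\
tc_j+x_a/|B_a|&\text{if $j$ lies in the multiple block }B_a,\\
tc_j&\text{if $j$ lies in no block,}
\end{cases}
\qquad \lambda(t)=\lambda+t\sum_{j\in J}c_j .
\]
The $j$-th term of $E_\chi(z)$ is equal to $(\chi_jz_j)^{\eps_j}+(\chi_jz_j)^{-\eps_j}$, and $z_j(t)^{-\eps_j}\to0$ for $j\in J$ as $t\to\infty$. Hence
\[
E_\chi(z(t))-\lambda(t)=t\,\ell_\chi(c)+O(1)\qquad\text{for every }\chi\in G,
\]
and for $\chi\in K$ we have more precisely
\[
\lim_{t\to\infty}\big(E_\chi(z(t))-\lambda(t)\big)=
\sum_{B_a\text{ simple}}\big(x_a\chi_{(a)}+x_a^{-1}\chi_{(a)}^{-1}\big)+\sum_{B_a\text{ multiple}}x_a\chi_{(a)}-\lambda .
\]
Write $L_V(z(t))-\lambda(t)$ in the form \eqref{eq:fourier}, and divide by $t$ the rows indexed by $G\setminus K$. The resulting matrix converges. In the limit, the row of $\chi\notin K$ has a single non-zero entry, namely $\ell_\chi(c)$ on the diagonal, and the principal block indexed by $K$ is the matrix of $L_V^\pi(x)-\lambda$. Consequently
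\[
\lim_{t\to\infty}t^{-|G\setminus K|}\,P_V(z(t),\lambda(t))=\det\left(L_V^\pi(x)-\lambda\right)\prod_{\chi\notin K}\ell_\chi(c).
\]
The last product is non-zero, and neither this product nor the path $(z(t),\lambda(t))$ depends on $V$. The proposition follows.
\end{proof}

\begin{corollary}\label{cor:multiple}
If $V$ and $W$ are Floquet isospectral and $\pi$ has no simple block, then $V_{K(\pi)}\sim W_{K(\pi)}$.
\end{corollary}

\begin{proof}
The value $x=0$ is allowed, and $L_V^\pi(0)$ is the multiplication by $V_{K(\pi)}$.
\end{proof}

\begin{example}
Take $\Gamma=3\Z^3$ and the pattern with the single block $\{1,2,3\}$ and positive signs. The directional potential consists of the averages $u_0,u_1,u_2$ of $V$ over the three planes $n_1+n_2+n_3\equiv m\pmod 3$. In the above proof, $z_1,z_2,z_3$ go to infinity while their sum remains equal to $x$, and the reduced determinant is
\[
(u_0-\lambda)(u_1-\lambda)(u_2-\lambda)+x^3 .
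\]
\end{example}

\subsection{Two hopping terms which do not hide the potential}

The term of a simple block cannot always be made to vanish. The next lemma gives two cases where this does no harm. Its first item is an instance of the easy direction of \cite[Theorem~A]{CFK}.

\begin{lemma}\label{lem:graphs}
Let $U$ be a complex function on a finite abelian group $A$, and let $S$ be the translation by an element $s\in A$. The values of $U$, with their multiplicities, are determined
\begin{enumerate}
\item[\emph{(1)}] by the polynomial $\det(S+S^2+\dots+S^{|A|-1}+U-\lambda)$, if $s$ generates $A$;
\item[\emph{(2)}] by the function $\det(xS+x^{-1}S^{-1}+U-\lambda)$ of $(x,\lambda)$, if $s$ has order $3$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have to recover $f(\lambda):=\prod_{n\in A}(U(n)-\lambda)$.

(1) The matrix $1+S+\dots+S^{|A|-1}$ has all its entries equal to $1$. As it has rank one, the determinant is equal to $(f-f')(\lambda+1)$. The map $f\mapsto f-f'$ is injective on polynomials.

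(2) The matrix is block diagonal with respect to the cosets $O$ of $\langle s\rangle$. If $y_0,y_1,y_2$ are the values of $U-\lambda$ on $O$, and $f_O:=y_0y_1y_2$, the determinant of the corresponding block is
\[
y_0y_1y_2-(y_0+y_1+y_2)+x^3+x^{-3}=f_O-\tfrac12f_O''+X,\qquad X:=x^3+x^{-3}.
\]
We thus know the polynomial $\prod_O(X+f_O-\frac12f_O'')\in\C[\lambda][X]$, hence its roots in $\C[\lambda]$ with their multiplicities. The map $h\mapsto h-\frac12h''$ is injective on polynomials, so that we know the $f_O$ up to order. Their product is $f$.
\end{proof}

\section{The Floquet rigidity of the zero potential}\label{sec:main}

Our first theorem gives the complete answer for rectangular lattices.

\begin{theorem}\label{thm:main}
Let $\Gamma=q_1\Z\oplus\dots\oplus q_d\Z$, with $d\geqslant1$. The following statements are equivalent.
\begin{enumerate}
\item[\emph{(1)}] $q_j\leqslant3$ for every $j$.
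\item[\emph{(2)}] $\Gamma$ is rigid.
\item[\emph{(3)}] Every complex potential which is Floquet isospectral to a real potential is real.
\item[\emph{(4)}] Any two Floquet isospectral complex potentials $V,W$ satisfy $\sum_n|V(n)|^2=\sum_n|W(n)|^2$, where $n$ runs over $\Z^d/\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Corollary~\ref{cor:moduli} below shows that (1) implies (3) and (4), and Proposition~\ref{prop:existence} shows that (2) implies (1). It is clear that (4) implies (2).

It remains to see that (3) implies (2). Let $V$ be Floquet isospectral to $0$. By \eqref{eq:fourier}, the equality $\tr L_V=\tr L_0$ gives $\widehat V(1)=0$, and then $\tr L_V^2=\tr L_0^2$ gives $\sum_nV(n)^2=0$. Since $V$ is real by (3), it is zero.
\end{proof}

The second theorem allows skew lattices.

\begin{theorem}\label{thm:skew}
Let $\Gamma$ be a period lattice which contains $q\Z^d$ for some $1\leqslant q\leqslant5$. Then $\Gamma$ is rigid if and only if $g_j\leqslant3$ for every $j$.
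\end{theorem}

\begin{proof}
The condition is necessary by Proposition~\ref{prop:existence}. It is sufficient by Theorem~\ref{thm:main} and Lemma~\ref{lem:sub} when $q\leqslant3$, and by Proposition~\ref{prop:45} when $q=4$ or $q=5$.
\end{proof}

The three subsections which follow establish the results that we have just used.

\subsection{The periods which do not exceed $3$}

In this subsection $\Gamma$ is rectangular and $q_j\leqslant3$ for every $j$.

\begin{proposition}\label{prop:cyclic}
If two complex potentials $V$ and $W$ are Floquet isospectral, then $V_K\sim W_K$ for every cyclic subgroup $K$ of $G$.
\end{proposition}

\begin{proof}
Let $K=\langle\chi\rangle$ and let $\pi$ be a pattern of $\chi$. Its blocks are those of the sets
\[
B_2:=\{j\mid\chi_j\text{ has order }2\},\qquad B_3:=\{j\mid\chi_j\text{ has order }3\}
\]
which are not empty. We have $q_j=a$ for $j\in B_a$. An element of $K(\pi)$ is therefore determined by one $a$-th root of unity for each non-empty $B_a$, and $|K(\pi)|$ is at most the order of $\chi$. Since $\chi\in K(\pi)$, we get $K(\pi)=K$.

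We apply Proposition~\ref{prop:reduction}. The term of $B_2$ in \eqref{eq:reduced}, when it is present, can be removed. If $B_2$ is multiple, we take $x_2=0$. If $B_2$ is simple, we take $x_2=\sqrt{-1}$, and the term vanishes because $S_2^{-1}=S_2$.

If $B_3$ is empty, or if it is multiple and we take $x_3=0$, the reduced matrices are now the multiplications by $V_K$ and $W_K$, whence $V_K\sim W_K$. If $B_3$ is simple, they are
\[
x_3S_3+x_3^{-1}S_3^{-1}+V_K\qquad\text{and}\qquad x_3S_3+x_3^{-1}S_3^{-1}+W_K,
\]
where $S_3$ is a translation of order $3$. Lemma~\ref{lem:graphs}(2) gives the same conclusion.
\end{proof}

\begin{corollary}\label{cor:moduli}
Let $V$ and $W$ be Floquet isospectral complex potentials. For every $\chi\in G$,
\begin{equation}\label{eq:moduli}
|\widehat V(\chi)|^2+|\widehat V(\chi^{-1})|^2=|\widehat W(\chi)|^2+|\widehat W(\chi^{-1})|^2 .
\end{equation}
In particular $\sum_n|V(n)|^2=\sum_n|W(n)|^2$. Moreover, if $W$ is real, so is $V$.
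\end{corollary}

\begin{proof}
For a cyclic subgroup $K$ of $G$, let $m(K)$ be the sum of $|\widehat V(\eta)|^2-|\widehat W(\eta)|^2$ over the generators $\eta$ of $K$. Proposition~\ref{prop:cyclic} and Parseval's identity on $\Z^d/\Gamma_K$ give
\[
\sum_{K'\subset K}m(K')=\sum_{\eta\in K}\left(|\widehat V(\eta)|^2-|\widehat W(\eta)|^2\right)=0,
\]
where $K'$ runs over the subgroups of $K$. By induction on $|K|$, we obtain $m(K)=0$. The order of $\chi$ divides $6$, so that the only generators of $\langle\chi\rangle$ are $\chi$ and $\chi^{-1}$. This proves \eqref{eq:moduli}, and summing over $\chi$ gives the equality of the norms.

If $W$ is real, so is its average $W_{\langle\chi\rangle}$, and hence so is $V_{\langle\chi\rangle}$. Therefore $\widehat V(\chi^{-1})=\overline{\widehat V(\chi)}$ for every $\chi$, which means that $V$ is real.
\end{proof}

Given a partition $I_1,\dots,I_s$ of $\{1,\dots,d\}$, a potential is \emph{separable} for this partition if it is a sum of $s$ potentials, the $k$-th of which depends only on the variables $n_j$ with $j\in I_k$. It is \emph{completely separable} if this holds for the partition into singletons.

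\begin{corollary}\label{cor:separable}
Let $W$ be a complex potential.
\begin{enumerate}
\item[\emph{(1)}] If $W$ is separable for a partition, so is every complex potential Floquet isospectral to $W$.
\item[\emph{(2)}] If $W$ is completely separable, the complex potentials Floquet isospectral to $W$ are exactly the potentials $n\mapsto W(\pm n_1+a_1,\dots,\pm n_d+a_d)$, with $a\in\Z^d$ and independent signs.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Separability means that $\widehat W(\chi)=0$ unless $\{j\mid\chi_j\neq1\}$ is contained in one of the $I_k$. This set is the same for $\chi$ and $\chi^{-1}$, so that \eqref{eq:moduli} applies.

(2) Let $V$ be Floquet isospectral to $W$. By (1), $V=\sum_jV_{C_j}-(d-1)\widehat V(1)$, and likewise for $W$. Proposition~\ref{prop:cyclic} gives $\widehat V(1)=\widehat W(1)$ and $V_{C_j}\sim W_{C_j}$. Since $q_j\leqslant 3$, every permutation of $\Z/q_j\Z$ has the form $n_j\mapsto\pm n_j+a_j$. Hence $V$ is as stated.

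Conversely, $L_W(z)$ is a Kronecker sum of one-dimensional Floquet matrices. A translation of $n_j$ conjugates the $j$-th of them, and a reflection replaces it by a conjugate of its transpose. Neither operation changes the spectrum.
\end{proof}

\subsection{The periods which are at least $4$}

For rectangular lattices, the next proposition is a theorem of Cobb, Faust and Kretschmer \cite{CFK}, and the general case follows from it at once. We include a short proof for completeness. It uses their idea of summing a polynomial over a fibre of the spectral map, the finiteness of this map being due to Friedland \cite{Fri}.

\begin{proposition}\label{prop:existence}
If $g_j\geqslant4$ for some $j$, then $\Gamma$ is not rigid.
\end{proposition}

\begin{proof}
Put $q=g_j$. The lattice $\{n\in\Z^d\mid n_j\in q\Z\}$ contains $\Gamma$, and its Floquet matrix differs from \eqref{eq:oned} by a scalar. By Lemma~\ref{lem:sub}, we may thus assume that $d=1$ and $\Gamma=q\Z$. In the expansion of $\det(L_V(z)-\lambda)$, the only terms which depend on $z$ are those of the two $q$-cycles, and they do not involve $V$. It suffices therefore to find $V\neq0$ such that $L_V(1)$ and $L_0(1)$ have the same spectrum.

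The components of the map $V\mapsto(\tr L_V(1)^k)_{1\leqslant k\leqslant q}$ have as leading forms the power sums of the values of $V$, whose only common zero is the origin. This map is thus finite and flat of degree $q!$. It follows that
\[
\Phi(\mu):=\sum_V V(0)\big(V(1)-V(2)\big)
\]
is a polynomial in $\mu\in\C^q$, where the sum runs over the $q!$ potentials, counted with multiplicity, for which $L_V(1)$ has spectrum $\mu$.

Let $\nu\in\C^q$ have distinct coordinates, indexed by $\Z/q\Z$. When $U$ has distinct values and $t\to\infty$, the eigenvalues of $U+t^{-1}L_0(1)$ are
\[
U(n)+t^{-2}\sum_{m=n\pm1}\frac1{U(n)-U(m)}+O(t^{-3}).
\]
By the implicit function theorem, for every permutation $\sigma$ of $\Z/q\Z$ and for large $t$, there is a potential with spectrum $t\nu$ of the form
\[
V_\sigma(n)=t\nu_{\sigma(n)}-t^{-1}\sum_{m=n\pm1}\frac1{\nu_{\sigma(n)}-\nu_{\sigma(m)}}+O(t^{-2}).
\]
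These $q!$ potentials are distinct, so that they form the whole fibre.

We expand $\sum_\sigma V_\sigma(n)V_\sigma(n')$ for $n\neq n'$. The coefficient of $t^2$ does not depend on $n$ and $n'$, and there is no term in $t$. In the constant term, a fraction $\nu_{\sigma(n')}/(\nu_{\sigma(n)}-\nu_{\sigma(m)})$ with $m\neq n'$ has sum zero over $\sigma$, because it changes sign when $\sigma(n)$ and $\sigma(m)$ are exchanged. The same holds with $n$ and $n'$ interchanged. Nothing else remains unless $n$ and $n'$ are neighbours, in which case each $\sigma$ contributes
\[
-\frac{\nu_{\sigma(n')}}{\nu_{\sigma(n)}-\nu_{\sigma(n')}}-\frac{\nu_{\sigma(n)}}{\nu_{\sigma(n')}-\nu_{\sigma(n)}}=1 .
\]
Since $q\geqslant4$, the sites $0$ and $2$ are not neighbours, and we obtain $\Phi(t\nu)\to q!$. A polynomial in $t$ with a finite limit is constant, so that $\Phi(\nu)=q!$. By density, $\Phi$ is identically equal to $q!$. In particular, the fibre which contains the zero potential contains another one.
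\end{proof}

\subsection{The lattices which contain $4\Z^d$ or $5\Z^d$}

\begin{proposition}\label{prop:45}
Assume that $q\Z^d\subset\Gamma$ with $q\in\{4,5\}$, and that $g_j\leqslant3$ for every $j$. Then $\Gamma$ is rigid.
\end{proposition}

\begin{proof}
Let $V$ be Floquet isospectral to $0$. Let $\chi\in G$, let $\pi$ be a pattern of $\chi$, and put $K=K(\pi)$. We show that $V_K=0$. This gives $\widehat V(\chi)=0$, and the proposition follows since $\chi$ is arbitrary. The coordinates of the elements of $G$ are $q$-th roots of unity, and by hypothesis no $C_j$ contains an element of order $q$.

\medskip\noindent\textbf{Case $q=4$.}
The possible blocks are $B=\{j\mid\chi_j=\pm\sqrt{-1}\}$ and $B'=\{j\mid\chi_j=-1\}$. We denote their shifts by $S$ and $S'$.

We first check that, if $B'\neq\emptyset$, its term in \eqref{eq:reduced} can be made equal to $uS'$ for any $u\in\C$. This is clear if $B'$ is multiple. Suppose that $B'=\{j\}$ and let $\eta\in K$. After multiplication by a power of $\chi$, the character $\eta$ becomes trivial on $B$, hence lies in $C_j$, which has order at most $2$. Therefore $\eta_j=\pm1$. This shows that $S'^{-1}=S'$, and the term is $(x'+x'^{-1})S'$, where the coefficient takes every complex value.

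If $B$ is empty or multiple, we can thus remove all the hopping terms, and Proposition~\ref{prop:reduction} gives $V_K=0$.

Suppose that $B=\{j\}$. Then $B'\neq\emptyset$, since otherwise $\chi$ would be an element of order $4$ of $C_j$. We claim that $K=\langle\chi\rangle$. If not, $K$ contains a non-trivial character which is trivial on $B$. A power of this character is equal to $-1$ on $B'$, and the product of this power with $\chi$ is again an element of order $4$ of $C_j$, which is impossible. Hence $\Z^d/\Gamma_K$ is cyclic of order $4$, the operator $S$ is the translation by a generator, and $S'=S^2$. With $x=u=1$, the reduced matrix is $S+S^2+S^3+V_K$. Lemma~\ref{lem:graphs}(1) gives $V_K=0$.

\medskip\noindent\textbf{Case $q=5$.}
There are at most two blocks. By Corollary~\ref{cor:multiple}, we may assume that one of them is a simple block $B=\{j\}$. Put $\zeta=\chi_j$ and take $\eps_j=1$. As $C_j$ is trivial, there is a second block $B'$, and we choose its signs so that $\chi_k^{\eps_k}=\zeta^2$ for $k\in B'$.

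The values on the two blocks identify $K$ with a subgroup of $(\Z/5\Z)^2$. It is a proper subgroup because $C_j$ is trivial, so that $K=\langle\chi\rangle$. We identify $\Z^d/\Gamma_K$ with $\Z/5\Z$ in such a way that the shift $S$ of $B$ is the translation by $1$. The shift of $B'$ is then $S^2$.

If $B'$ is simple, we set both parameters equal to $1$. The reduced matrix is $S+S^2+S^3+S^4+V_K$, and Lemma~\ref{lem:graphs}(1) applies.

Suppose that $B'$ is multiple. Put $U=V_K$ and $D=xS+x^{-1}S^{-1}+uS^2$. By Proposition~\ref{prop:reduction},
\begin{equation}\label{eq:traces}
\tr(D+U)^k=\tr D^k\qquad\text{for all }k\geqslant1,\ x\in\C^*,\ u\in\C .
\end{equation}
Let $p_k:=\sum_nU(n)^k$ and $\rho_a:=\sum_nU(n)U(n+a)$. The powers of $D$ have constant diagonal, so that $\tr(D^aU^b)$ is a multiple of $p_b$. The cases $k=1,2,3$ of \eqref{eq:traces} give successively $p_1=p_2=p_3=0$. Since the diagonal of $D$ is zero, the case $k=5$ becomes
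\begin{equation}\label{eq:five}
p_5+5\tr(DUDU^2)+5\tr(D^2UDU)=0 .
\end{equation}
Up to the order of the steps, the closed walks on $\Z/5\Z$ with steps in $\{1,-1,2\}$ are $(1,-1)$ in length two, and $(2,-1,-1)$ and $(2,2,1)$ in length three. Hence
\begin{align*}
\tr(DUDU^2)&=\sum_nU(n)U(n+1)\big(U(n)+U(n+1)\big),\\
\tr(D^2UDU)&=ux^{-2}(2\rho_1+\rho_2)+u^2x(\rho_1+2\rho_2).
\end{align*}
The coefficients of $u$ and $u^2$ in \eqref{eq:five} yield $\rho_1=\rho_2=0$. As $\rho_0=p_2$ and $\rho_{-a}=\rho_a$, all the $\rho_a$ vanish.

Write $U(n)=\sum_kw_k\zeta^{kn}$. Then $\rho_a=5\sum_kw_kw_{-k}\zeta^{ka}$, so that $w_kw_{-k}=0$ for every $k$. The support of $w$ is therefore contained in $\{k,2k\}$ for some $k\neq0$ in $\Z/5\Z$. Now $0=p_3=15\,w_kw_{2k}^2$, whence $U(n)=w\,\zeta^{ln}$ for some $w\in\C$ and some $l\neq0$. For such a function $\tr(DUDU^2)=0$, because $3l\neq0$ in $\Z/5\Z$. Equation~\eqref{eq:five} reduces to $5w^5=0$, and $U=0$.
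\end{proof}

\section{A conjectured classification of the rigid lattices}\label{sec:conj}

The criteria of Theorems~\ref{thm:main} and~\ref{thm:skew} are the same: rigidity fails only when $\Gamma$ admits potentials of one variable with a period at least $4$. We expect this to be the answer to \cite[Problem~1]{FFORS} in general.

\begin{conjecture}
A period lattice $\Gamma\subset\Z^d$ is rigid if and only if $g_j\leqslant3$ for every $j$.
\end{conjecture}

The condition is necessary for every lattice, by Proposition~\ref{prop:existence}. Corollary~\ref{cor:multiple} also holds for every lattice. It shows that a potential Floquet isospectral to $0$ has $\widehat V(\chi)=0$ as soon as a pattern of $\chi$ has no simple block.

The difficulty lies in the simple blocks whose shifts have large order. For instance, let $\Gamma=\{n\in\Z^2\mid n_1+2n_2\in p\Z\}$, where $p\geqslant7$ is prime. The pattern of every non-trivial character has two simple blocks, so that Proposition~\ref{prop:reduction} returns the original Floquet matrix. For $p=5$ its hopping term specializes to that of Lemma~\ref{lem:graphs}(1), but for $p\geqslant7$ it does not, and our argument does not decide these lattices.

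\end{document}
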